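\documentclass[aps,twocolumn,10pt,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\ve}{\varepsilon}
\newcommand{\tf}{\tilde f}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Gravitational Waves in Chern-Simons-Gauss-Bonnet Gravity\\ on Arbitrary Backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At first order in $\alpha'$, heterotic string theory couples an axion to the Chern-Simons term and a dilaton to the Gauss-Bonnet term. Existing propagation waveforms for this theory assume a homogeneous universe and small, slowly varying scalars. We derive the geometric-optics transport law on an arbitrary background, for any number of scalars and to all orders in the product of coupling and frequency, and we show that it is exact on plane-wave backgrounds. Three results follow. First, a theory with massless scalars conserves gravitational wave helicity on all backgrounds if and only if its two couplings form a holomorphic function on a K\"ahler factor of field space, as they do in the heterotic theory. Second, the two couplings together rotate the polarization by a geometric phase, which neither produces alone. Third, first-order effects do not accumulate between source and observer. The tensor waveform depends only on the endpoints, and for the first-arriving signal the null energy condition gives a sharp bound on conversion into scalars that is independent of the distance and of the intervening lenses. We also obtain the cosmological waveform in closed form and bound its correction by the energy density of the scalars.
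\end{abstract}

\maketitle

\section{Introduction}

Gravitational waves (GWs) test general relativity (GR) both where they are produced and along the way to the detector. Propagation tests are attractive because a small correction may build up over a cosmological distance. They have given strong limits on the speed of GWs \cite{Abbott2017} and on birefringence, the unequal propagation of the two circular polarizations \cite{Ng2023,Jenks2023}.

Two standard targets of such tests are Chern-Simons (CS) gravity \cite{Jackiw2003,Alexander2009} and scalar Gauss-Bonnet (GB) gravity \cite{Kanti1996}. Cano and Ruip\'erez showed that the minimal four-dimensional reduction of heterotic string theory contains both, with an axion and a dilaton that are kinetically coupled \cite{Cano2022}. Daniel, Jenks and Alexander studied GW propagation in this Chern-Simons-Gauss-Bonnet (CS-GB) theory \cite{Daniel2024}. They worked on a Friedmann-Lema\^itre-Robertson-Walker (FLRW) background, at first order in $\alpha'$, with small and slowly varying scalars. Their parametrization has since been extended to higher order in the Hubble rate \cite{Alexander2025}, and homogeneous oscillating fields with either coupling were treated in \cite{Jenks2026}. The FLRW mode equation with both couplings carried by one scalar goes back to \cite{Satoh2008}.

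Away from FLRW, background curvature mixes tensor and scalar waves \cite{Garfinkle2010,Ayzenberg2014,Ezquiaga2020,Reall2021}. The work closest to ours is that of Kobayashi \cite{Kobayashi2026}, who developed geometric optics on general backgrounds for CS gravity with a single scalar. That paper identifies the Weyl scalar $\Psi_0$ as the source of mixing and gives a covariant ghost-free condition. It also shows that, when mixing is negligible, amplitude birefringence depends only on the endpoints of the ray.

In this paper, we treat both couplings and any number of scalars on an arbitrary background. Our transport law contains the CS mixing of \cite{Kobayashi2026} as a special case, and we prove that it is exact on plane waves. We use it to classify the theories that conserve GW helicity, to exhibit a geometric rotation of the polarization, and to bound the total mixing along a ray without assuming a model for the lenses. To our knowledge, these results are new.

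The paper is organized as follows. Section~\ref{sec:field} gives the field equations, and Section~\ref{sec:transport} the transport law. We study helicity in Section~\ref{sec:helicity} and the waveform in Section~\ref{sec:waveform}. In Section~\ref{sec:constraints} we specialize to FLRW and discuss constraints, and we conclude in Section~\ref{sec:discussion}. Three appendices contain the longer derivations.

We set $G=c=1$ and use the signature $(-,+,+,+)$, with $[\nabla_\mu,\nabla_\nu]V^\rho=R^\rho{}_{\sigma\mu\nu}V^\sigma$ and $\epsilon_{0123}=1$ in an orthonormal frame. Greek indices refer to spacetime and capital Latin indices to field space. A bar denotes complex conjugation, and $s=+1$ ($-1$) labels right-handed (left-handed) waves.

\section{Field Equations}\label{sec:field}

To see which properties are special to the heterotic theory, we embed it in a larger family. Let the scalars $\Phi^I$ take values in a connected Riemannian manifold with metric $\cG_{IJ}$, and consider
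\begin{align}
S={}&\frac{1}{16\pi}\int d^4x\sqrt{-g}\Big[R-\frac12\cG_{IJ}\nabla_\mu\Phi^I\nabla^\mu\Phi^J-V\nonumber\\
&+\frac18\big(f\mathcal{X}_4-\tf R\tilde R\big)\Big]+S_{\rm mat}.\label{eq:action}
\end{align}
Here $V$, $f$ and $\tf$ are smooth functions of $\Phi$, and
\begin{align}
\mathcal{X}_4&=R^2-4R_{\mu\nu}R^{\mu\nu}+R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma},\\
R\tilde R&=R^{\mu\nu\rho\sigma}\tilde R_{\mu\nu\rho\sigma},\quad
\tilde R_{\mu\nu\rho\sigma}=\tfrac12\epsilon_{\rho\sigma}{}^{\alpha\beta}R_{\mu\nu\alpha\beta}.
\end{align}
The heterotic theory \cite{Cano2022} has a dilaton $\phi$, an axion $\varphi$, no potential, and
\begin{align}
\cG=d\phi^2+e^{2\phi}d\varphi^2,\qquad \tf+if=\alpha'\tau,\label{eq:het}
\end{align}
where $\tau=\varphi+ie^{-\phi}$.\footnote{Reference~\cite{Cano2022} uses the mostly minus signature. As noted there, the kinetic terms change sign in our conventions.}

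The metric equation is\footnote{For the CS term, $\delta(\sqrt{-g}R\tilde R)=4\sqrt{-g}\tilde R_\mu{}^{\nu\rho\sigma}\nabla_\rho\delta\Gamma^\mu_{\sigma\nu}$ gives the contribution $-\frac12\nabla^\alpha(\tilde R_{(\mu|\alpha|\nu)\beta}\nabla^\beta\tf)$, which we have expanded using the contracted Bianchi identity.}
\begin{align}
&G_{\mu\nu}+\tfrac12P_{\mu\alpha\nu\beta}\nabla^\alpha\nabla^\beta f
-\tfrac12\tilde R_{(\mu|\alpha|\nu)\beta}\nabla^\alpha\nabla^\beta\tf\nonumber\\
&\quad+\tfrac12\nabla_\beta\tf\,\epsilon_{(\mu}{}^{\beta\gamma\delta}\nabla_{|\gamma|}R_{\nu)\delta}
=t_{\mu\nu}+8\pi T_{\mu\nu},\label{eq:metric}
\end{align}
where $T_{\mu\nu}$ is the matter stress tensor and
\begin{align}
P_{\mu\nu\rho\sigma}={}&R_{\mu\nu\rho\sigma}-2g_{\mu[\rho}R_{\sigma]\nu}+2g_{\nu[\rho}R_{\sigma]\mu}\nonumber\\
&+Rg_{\mu[\rho}g_{\sigma]\nu},\\
t_{\mu\nu}={}&\tfrac12\cG_{IJ}\nabla_\mu\Phi^I\nabla_\nu\Phi^J\nonumber\\
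&-\tfrac14g_{\mu\nu}\big(\cG_{IJ}\nabla_\alpha\Phi^I\nabla^\alpha\Phi^J+2V\big).
\end{align}
The scalars obey
\begin{align}
&\Box\Phi^I+\Gamma^I_{JK}\nabla_\mu\Phi^J\nabla^\mu\Phi^K-\partial^IV\nonumber\\
&\qquad+\tfrac18\big(\mathcal{X}_4\,\partial^If-R\tilde R\,\partial^I\tf\big)=0.\label{eq:scalar}
\end{align}
We write $\partial f$ for the field-space vector $\partial^If=\cG^{IJ}\partial_Jf$, and we define the complex couplings
\begin{align}
F_s=f-is\tf .
\end{align}

\section{GWs in an Arbitrary Background}\label{sec:transport}

In this section we obtain the transport law (Sec.~\ref{sec:law}) and identify backgrounds on which it involves no approximation (Sec.~\ref{sec:plane}).

\subsection{Transport Law}\label{sec:law}

Take any smooth background solution and a phase $\psi$ whose gradient $k_\mu=\nabla_\mu\psi$ is null and future directed. Let $D=k^\mu\nabla_\mu=d/d\lambda$ be the derivative along the rays. The beam area $\mathcal{A}$ obeys $D\mathcal{A}=\Theta\mathcal{A}$, with $\Theta=\nabla_\mu k^\mu$. We choose parallel-transported polarization vectors $e_s=(e_1+ise_2)/\sqrt2$ orthogonal to $k$, oriented so that
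\begin{align}
\epsilon_{\mu\nu\alpha\beta}k^\alpha e_s^\beta=isB^s_{\mu\nu},\qquad
B^s_{\mu\nu}=k_\mu e_{s\nu}-k_\nu e_{s\mu}.\label{eq:dual}
\end{align}
The background enters through
\begin{align}
p&=\tfrac12D\tf,\qquad q=\tfrac12Df,\qquad N_s=1+sp,\\
W_s&=R_{\mu\alpha\nu\beta}e_s^\mu k^\alpha e_s^\nu k^\beta .
\end{align}
Only the Weyl tensor contributes to $W_+=\Psi_0$ and $W_-=\bar\Psi_0$.

We introduce a counting parameter $\ve$, replace $(f,\tf)$ by $\ve(f,\tf)$, and write
\begin{align}
\delta g_{\mu\nu}=(a_{\mu\nu}+\ve b_{\mu\nu})e^{i\psi/\ve},\quad
\delta\Phi^I=Z^Ie^{i\psi/\ve}.\label{eq:ansatz}
\end{align}
This is the limit of high frequency $\omega$ at fixed $\alpha'\omega$, so it retains all powers of $\alpha'\omega$. We make two assumptions. The first is the ghost-free condition $|p|<1$ \cite{Kobayashi2026}. The second is that matter is transparent, meaning $\delta T_{\mu\nu}=\mathcal{O}(\ve^0)$. The background scalars need not be small.

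The expansion is carried out in Appendix~\ref{app:transport}. At order $\ve^{-2}$ it gives $a_{\mu\nu}=\sum_sh_se_{s\mu}e_{s\nu}$ up to gauge. In terms of
\begin{align}
U_s=\sqrt{\mathcal{A}N_s}\,h_s,\qquad X^I=\sqrt{2\mathcal{A}}\,Z^I,\label{eq:norm}
\end{align}
the equations at order $\ve^{-1}$ can be solved for $b_{\mu\nu}$ if and only if
\begin{subequations}\label{eq:law}
\begin{align}
iDU_s&=\frac{Dq}{2N_s}U_s-\frac{\bar W_s\,\partial_I\bar F_s}{\sqrt{8N_s}}X^I,\\
i\mathcal{D}X^I&=-\sum_s\frac{W_s\,\partial^IF_s}{\sqrt{8N_s}}U_s .
\end{align}
\end{subequations}
Here $\mathcal{D}X^I=DX^I+\Gamma^I_{JK}D\Phi^JX^K$, and from now on we set $\ve=1$.

The generator of Eq.~\eqref{eq:law} is Hermitian, so the total flux $\sum_s|U_s|^2+\cG(\bar X,X)$ is conserved. This is a check on the calculation, since the two mixing terms come from different field equations. As a second check, take one canonical scalar and $f=0$. The eigenvalues of the generator are then $0$ and $\pm|\partial\tf||\Psi_0|/(2\sqrt{N_+N_-})$, in agreement with Eqs.~(4.24) and (4.25) of \cite{Kobayashi2026}. Note that $\mathcal{A}$ has dropped out, so Eq.~\eqref{eq:law} defines a unitary transfer matrix on every null geodesic segment with $|p|<1$.

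\subsection{Plane-Wave Backgrounds}\label{sec:plane}

For $V=T_{\mu\nu}=0$, consider $\Phi=\Phi(u)$ and
\begin{align}
ds^2=-2du\,dv-\mathcal{R}_{ij}(u)x^ix^jdu^2+dx^idx^i,\label{eq:pp}
\end{align}
with $i,j=1,2$. The curvature is $R_{iuju}=\mathcal{R}_{ij}$. The first and second derivatives of $f$ and $\tf$ are proportional to $du$ and $du^2$, and the null vector $\nabla^\mu u$ annihilates the Riemann tensor. Every term containing $f$ or $\tf$ in Eqs.~\eqref{eq:metric} and \eqref{eq:scalar} therefore vanishes, as is familiar for plane waves in string theory \cite{Guven1987,Horowitz1990}. The only remaining equation is
\begin{align}
\mathcal{R}_{ii}=\tfrac12\cG(\partial_u\Phi,\partial_u\Phi).
\end{align}
It fixes the trace of $\mathcal{R}_{ij}$ and leaves the traceless part free. Hence every smooth curve $\Phi(\lambda)$ and every smooth profile $\Psi_0(\lambda)$ occur together on the ray $v=x^i=0$ of some exact solution.

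On these backgrounds the short-wavelength expansion terminates. We show in Appendix~\ref{app:exact} that, between caustics, \emph{every solution of Eq.~\eqref{eq:law} on this ray gives an exact solution of the linearized field equations, at any frequency and coupling with $|p|<1$.} The proof uses the scaling that underlies the Penrose limit \cite{Penrose1976,Guven2000}. That limit was applied to graviton propagation in \cite{Stanley2011}, and CS perturbations of wave backgrounds with vanishing scalar were studied in \cite{Cassem2026}.

\section{Helicity Conservation}\label{sec:helicity}

According to Eq.~\eqref{eq:law}, a right-handed wave can turn into a scalar wave and then into a left-handed one. We say that a theory \emph{conserves helicity} if the transfer matrix element from $U_+$ to $U_-$, and its reverse, vanish on every ray segment of every background.

\subsection{General Couplings}

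Suppose that field space carries a covariantly constant antisymmetric tensor $J$ such that
\begin{align}
J^3=-J,\qquad J\partial\tf=\partial f,\qquad J\partial f=-\partial\tf.\label{eq:kahler}
\end{align}
The image and kernel of $J$ are parallel, so field space is locally a product, and $J$ is a K\"ahler structure on the first factor. The last two conditions say that $\tf+if$ is a holomorphic function of that factor alone.

Equation~\eqref{eq:kahler} gives $J\partial F_s=-is\,\partial F_s$. Let $\mathcal{U}_s$ be the eigenspace of $J$ with eigenvalue $-is$. It is preserved by parallel transport, and the antisymmetry of $J$ implies that the complex bilinear form $\cG$ vanishes on it. Now $U_s$ sources only vectors $X\in\mathcal{U}_s$, while $U_{-s}$ is driven by
\begin{align}
\partial_I\bar F_{-s}X^I=\cG(\partial F_s,X),
\end{align}
which vanishes for such $X$. Helicity is therefore conserved, for any potential.

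The converse follows from the freedom in the plane waves of Eq.~\eqref{eq:pp}, and is proved in Appendix~\ref{app:kahler}. Thus \emph{a theory with $V=0$ conserves helicity if and only if Eq.~\eqref{eq:kahler} holds for some such $J$.}

Since Eq.~\eqref{eq:kahler} requires $|\partial f|=|\partial\tf|$, neither CS nor GB gravity alone conserves helicity, with any number of scalars. The structure selected here is the one familiar from supersymmetry, whose Ward identities forbid helicity-violating amplitudes \cite{Grisaru1977}, but we have not assumed supersymmetry. Related optical criteria for purely metric theories were studied in \cite{CanoDavid,Bah2026}.

\subsection{The Heterotic Theory}

Consider $f=\alpha_1e^{-\phi}$, $\tf=\alpha_2\varphi$ and $\cG=d\phi^2+e^{2\varkappa\phi}d\varphi^2$, with $\alpha_1$ and $\alpha_2$ not both zero. The two gradients are orthogonal, so Eq.~\eqref{eq:kahler} reduces to $|\alpha_1|e^{-\phi}=|\alpha_2|e^{-\varkappa\phi}$. This forces $\varkappa=1$ and $|\alpha_1|=|\alpha_2|$. Helicity conservation therefore fixes both the kinetic coupling and the relative strength of the two curvature terms to their values in Eq.~\eqref{eq:het}.

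In that theory $\Gamma^\varphi_{\phi\varphi}=1$ and $\Gamma^\phi_{\varphi\varphi}=-e^{2\phi}$. The vectors
\begin{align}
n_s=\frac{e^{is\beta}}{\sqrt2}\big(\partial_\phi+ise^{-\phi}\partial_\varphi\big),\qquad
\beta=\int e^\phi d\varphi,
\end{align}
then satisfy $\mathcal{D}n_s=0$, and
\begin{align}
\partial F_s=-\sqrt2\,\alpha'\gamma_sn_s,\qquad \gamma_s=e^{-\phi-is\beta}.\label{eq:gamma}
\end{align}
With $X=\sum_sX_sn_s$, Eq.~\eqref{eq:law} splits into two independent systems,
\begin{align}
iD\begin{pmatrix}U_s\\X_s\end{pmatrix}
=\begin{pmatrix}\frac{Dq}{2N_s}&\bar\mu_s\\ \mu_s&0\end{pmatrix}
\begin{pmatrix}U_s\\X_s\end{pmatrix},\quad
\mu_s=\frac{\alpha'\gamma_sW_s}{2\sqrt{N_s}}.\label{eq:two}
\end{align}

\section{Modified Waveform}\label{sec:waveform}

We now solve Eq.~\eqref{eq:two} for a wave that is purely tensorial at emission ($\lambda=0$, subscript $e$) and is observed at $\lambda=L$ (subscript $o$). We treat its tensor part in Sec.~\ref{sec:tensor} and the scalar wave it generates in Sec.~\ref{sec:conversion}.

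\subsection{Amplitude, Phase and Polarization}\label{sec:tensor}

Normalize $U_s(0)=1$ and let $m_s(\lambda)=\int_0^\lambda|\mu_s|\,d\lambda'$. Flux conservation gives $|U_s|\le1$, and hence $|X_s|\le m_s$. Once the diagonal phase is removed from $U_s$, its derivative is bounded by $|\mu_s|m_s=\frac12D(m_s^2)$. Using Eq.~\eqref{eq:norm}, we find
\begin{align}
h_s={}&h_s^{\rm GR}\sqrt{\frac{1+sp_e}{1+sp_o}}\,
\exp\bigg(-\frac i2\int_e^o\frac{dq}{1+sp}\bigg)(1+\Delta_s),\nonumber\\
&|\Delta_s|\le\tfrac12m_s(L)^2.\label{eq:waveform}
\end{align}
Here $h_s^{\rm GR}\propto\mathcal{A}^{-1/2}$ is the same initial wave propagated by the GR law on the same metric. If $\Psi_0=0$ along the ray, then $\Delta_s=0$. The waveform is then determined by the curve traced in the complex plane by
\begin{align}
w=p+iq=\frac{\alpha'}{2}k^\mu\nabla_\mu\tau .\label{eq:w}
\end{align}

Since $\Delta_s=\mathcal{O}(\alpha'^2)$, on every background we have
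\begin{align}
\ln\frac{h_s}{h_s^{\rm GR}}=\frac s2(p_e-p_o)+\frac i2(q_e-q_o)+\mathcal{O}(\alpha'^2).\label{eq:first}
\end{align}
The first term is the amplitude birefringence, whose endpoint form was found for CS gravity in \cite{Kobayashi2026}. The second is a time advance $(q_o-q_e)/(2\omega_o)$ relative to light, whose endpoint form appears for homogeneous oscillating fields in \cite{Jenks2026}. In the heterotic theory the two effects measure the real and imaginary parts of the single number $w_e-w_o$.

Beyond first order the phase depends on the path. Rotating the polarization by an angle $\chi$ multiplies $h_s$ by $e^{-2is\chi}$. The exponential in Eq.~\eqref{eq:waveform} therefore produces the rotation
\begin{align}
\chi=-\frac14\int_e^o\frac{p\,dq}{1-p^2}.\label{eq:chi}
\end{align}
This angle does not depend on the rate at which the curve $w$ is traversed, so it is a geometric phase in the spirit of \cite{Berry1984}. If the curve runs counterclockwise around a region $\Sigma$, Green's theorem gives
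\begin{align}
\chi=-\frac14\int_\Sigma\frac{1+p^2}{(1-p^2)^2}\,dp\,dq,\label{eq:area}
\end{align}
which for small $p$ is minus one quarter of the enclosed area. We see that \emph{the polarization rotates even when $w_e=w_o$, so that every endpoint effect vanishes.} At leading order $\chi\propto\alpha'^2\omega^2$. It is zero in pure CS gravity ($q=0$) and in pure GB gravity ($p=0$), and it cannot be seen in a calculation linear in the couplings.

As an example, take the plane wave of Eq.~\eqref{eq:pp} with $\Psi_0=0$ and $\tau=i+\varrho e^{i\nu\lambda}$, where $0<\varrho<1$ and $\nu>0$. Then $w$ moves on a circle of radius $r=\alpha'\nu\varrho/2$. For $r<1$, each period adds the same angle
\begin{align}
\chi_{\rm cycle}=-\frac\pi2\bigg(\frac{1}{\sqrt{1-r^2}}-1\bigg).
\end{align}
By Sec.~\ref{sec:plane} this result is exact. The rotation grows linearly with the number of cycles, while the amplitude ratio of the two helicities only oscillates.

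\subsection{Conversion into Scalar Waves}\label{sec:conversion}

At first order, Eq.~\eqref{eq:two} gives
\begin{align}
X_s(L)=-\frac{i\alpha'}{2}\int_0^L\gamma_sW_s\,d\lambda+\mathcal{O}(\alpha'^2).\label{eq:born}
\end{align}
Every mass near the ray contributes to this integral, so one might expect it to grow without limit with the number of lenses. However, the curvature that mixes the waves also focuses them, and this limits the integral.

We assume that no point with $0<\lambda<L$ is conjugate to the source. This holds for the first-arriving ray, since beyond a conjugate point a ray enters the chronological future of the emission event (Proposition 4.5.12 of \cite{HawkingEllis}). We also assume
\begin{align}
R_{\mu\nu}k^\mu k^\nu\ge\tfrac12|D\Phi|^2,\qquad |D\Phi|^2=\cG(D\Phi,D\Phi).\label{eq:nec}
\end{align}
In Eq.~\eqref{eq:born} we need the background only at zeroth order in $\alpha'$, where Eq.~\eqref{eq:nec} is the null energy condition for matter.

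Let $\mathcal{R}_{ij}=R_{\mu\alpha\nu\beta}e_i^\mu k^\alpha e_j^\nu k^\beta$. The symmetric expansion matrix $\mathcal{B}$ of the light cone of the source obeys $D\mathcal{B}+\mathcal{B}^2=-\mathcal{R}$. It is regular for $0<\lambda<L$ and has at most simple poles at the ends. For any real two-vector $\xi(\lambda)$,
\begin{align}
|D\xi|^2-\xi\cdot\mathcal{R}\xi=|D\xi-\mathcal{B}\xi|^2+D(\xi\cdot\mathcal{B}\xi).
\end{align}
The integral of the left side is therefore nonnegative if $\xi$ is continuous, piecewise smooth and zero at both ends. This is the usual index inequality; for related bounds on the integrated Ricci curvature, see \cite{Leichenauer2018}. Writing $\xi=(\zeta e_s+\bar\zeta\bar e_s)/\sqrt2$, it becomes
\begin{align}
{\rm Re}\int\zeta^2W_s\,d\lambda\le\int\Big(|D\zeta|^2-\tfrac12R_{\mu\nu}k^\mu k^\nu|\zeta|^2\Big)d\lambda.\label{eq:index}
\end{align}

We choose $\zeta=c\sqrt{\gamma_s}$ times a constant phase, where $c(\lambda)$ is real and vanishes at both ends. Then
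\begin{align}
|D\zeta|^2=Dc\,D(|\gamma_s|c)+\frac{c^2|D\gamma_s|^2}{4|\gamma_s|}.\label{eq:dzeta}
\end{align}
The last term is not localized near the ends. However, Eq.~\eqref{eq:gamma} gives
\begin{align}
\frac{|D\gamma_s|^2}{|\gamma_s|^2}=(D\phi)^2+e^{2\phi}(D\varphi)^2=|D\Phi|^2,\label{eq:critical}
\end{align}
so it is exactly canceled by the focusing that the scalars themselves produce, Eq.~\eqref{eq:nec}. Optimizing the constant phase, we obtain
\begin{align}
\bigg|\int c^2\gamma_sW_s\,d\lambda\bigg|\le\int Dc\,D(e^{-\phi}c)\,d\lambda .\label{eq:cut}
\end{align}

Now pick any two disjoint end intervals $I_1=[0,\ell_1]$ and $I_2=[L-\ell_2,L]$. Let $c$ be linear on each of them and equal to one in between. The right side of Eq.~\eqref{eq:cut} is then $\sum_je^{-\phi_j}/\ell_j$, where $\phi_j$ is the dilaton at the inner end of $I_j$. Restoring the part of the integral weighted by $1-c^2$, we arrive at
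\begin{align}
\bigg|\int_0^L\gamma_sW_s\,d\lambda\bigg|\le
\sum_{j=1,2}\bigg(\frac{e^{-\phi_j}}{\ell_j}+\int_{I_j}e^{-\phi}|\Psi_0|\,d\lambda\bigg).\label{eq:bound}
\end{align}
Thus \emph{the first-order conversion amplitude is bounded by data near the source and the observer.} The bound does not involve the length of the remaining path, the lenses along it, or the behavior of the axion and dilaton there.

The coefficient of $1/\ell_j$ cannot be reduced. Take a plane wave with constant scalars, $\phi=0$, and a real $\Psi_0$ concentrated in a narrow gap between $I_1$ and $I_2$, with integral $C>0$. As the gap shrinks, the Jacobi fields with unit initial slope reach the observer with components $\ell_1+\ell_2\mp C\ell_1\ell_2$. There is then no conjugate point for any $C<1/\ell_1+1/\ell_2$, so the two sides of Eq.~\eqref{eq:bound} can be made arbitrarily close.

The proof used only that $\gamma_s$ is nonzero and $|D\gamma_s|\le|\gamma_s||D\Phi|$. With $e^{-\phi}$ replaced by $|\gamma_s|$, it therefore also covers CS or GB gravity with one linearly coupled canonical scalar, where $\gamma_s$ is constant. It likewise covers a single dilaton with $f\propto e^{-\varkappa\phi}$ and $|\varkappa|\le1$.

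\section{GWs in FLRW Background and Constraints}\label{sec:constraints}

Here we evaluate the waveform on a cosmological background (Sec.~\ref{sec:flrw}) and then ask how large the corrections can be (Sec.~\ref{sec:size}).

\subsection{Cosmological Waveform}\label{sec:flrw}

In flat FLRW, $\Psi_0=0$ and $w=\frac12\alpha'\omega_0(1+z)\dot\tau$. A dot denotes a derivative with respect to cosmic time, and a subscript $0$ a present value. As a check, the known tensor mode equation \cite{Satoh2008} reads, in our notation,
\begin{align}
\big[a^2(N_s+\tfrac12H\dot f)h_s'\big]'+\omega_0^2a^2(N_s+\tfrac12\ddot f)h_s=0,
\end{align}
where primes denote conformal time derivatives and $a_0=1$. Its WKB solution at fixed $\alpha'\omega_0$ reproduces Eq.~\eqref{eq:waveform}.

At zeroth order in $\alpha'$, Eq.~\eqref{eq:scalar} says that $\tau$ follows a geodesic of the hyperbolic plane, with speed $\sigma_0(1+z)^3$. We set $\tau_0=i$ by shifting the axion and absorbing $e^{-\phi_0}$ into $\alpha'$ and $\varphi$, and we write $\dot\tau_0=i\sigma_0e^{i\theta}$. The geodesic is the image of $ie^{-\varsigma}$ under the rotation by $\theta$ about $i$, where
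\begin{align}
\varsigma(z)=\sigma_0\int_0^z\frac{(1+z')^2}{H(z')}\,dz'.
\end{align}
Differentiating this M\"obius map gives
\begin{align}
w(z)=\frac{i\alpha'\omega_0\sigma_0(1+z)^4}
{2\big(e^{\varsigma/2}\cos\frac\theta2-ie^{-\varsigma/2}\sin\frac\theta2\big)^2}.\label{eq:wz}
\end{align}
Equations~\eqref{eq:waveform} and \eqref{eq:wz} give the waveform at any redshift and for any excursion of the fields.

For a nearby source at distance $d$, with $z\ll1$ and $\sigma_0d\ll1$, we have $w_e-w_o\simeq\frac12\alpha'\omega_0(4z\dot\tau_0+id\,\dot\tau_0^2)$. Then
\begin{align}
\ln\frac{h_s}{h_s^{\rm GR}}\simeq{}&s\alpha'\omega_0\Big(z\dot\varphi_0+\frac d2\dot\phi_0\dot\varphi_0\Big)\nonumber\\
&-i\alpha'\omega_0\Big[z\dot\phi_0+\frac d4\big(\dot\phi_0^2-\dot\varphi_0^2\big)\Big].
\end{align}
This contains the four structures found in \cite{Daniel2024}, together with a $\dot\phi_0^2$ term. The terms proportional to distance are thus the start of a Taylor expansion of $w_e-w_o$. Our coefficients do not all agree with those of \cite{Daniel2024}. One reason is that the background equations used there have the friction term $\phi''=+2\mathcal{H}\phi'+\dots$, with $\mathcal{H}=aH$, whereas Eq.~\eqref{eq:scalar} gives $-2\mathcal{H}\phi'$, and likewise for $\varphi$.

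\subsection{Constraints}\label{sec:size}

By Eq.~\eqref{eq:first}, first-order tests of birefringence and speed constrain only $w_e-w_o$. This quantity is already limited by the energy density $\rho_\tau$ of the scalars. In any local frame, $32\pi\rho_\tau=|\dot\Phi|^2+|\vec\nabla\Phi|^2$. The Cauchy-Schwarz inequality gives $|D\Phi|^2\le64\pi\rho_\tau\omega^2$, and so
\begin{align}
|w|\le4\alpha'e^{-\phi}\omega\sqrt{\pi\rho_\tau}.\label{eq:energy}
\end{align}
Equality holds for a scalar wave moving opposite to the GW. For $\phi\simeq0$ and a frequency of $100$~Hz,
\begin{align}
|w|\lesssim1.1\times10^{-23}\bigg(\frac{\alpha'}{\rm km^2}\bigg)
\bigg(\frac{\rho_\tau}{0.4\,{\rm GeV/cm^3}}\bigg)^{1/2}.
\end{align}
Compact binary inspirals give $\sqrt{\alpha_{\rm GB}}\lesssim1.2$~km \cite{Lyu2022}, where $\alpha'=32\sqrt\pi\,\alpha_{\rm GB}$, so $\alpha'\lesssim10^2\,{\rm km}^2$. Suppose that $\phi\simeq0$ at both ends and that $\rho_\tau$ there does not exceed the local dark matter density. For a low-redshift source, the birefringence is then at most of order $10^{-21}$ and the time shift at most of order $10^{-24}$~s, whatever the scalars do in between. Present data are sensitive to a few percent per Gpc \cite{Ng2023} and to seconds \cite{Abbott2017}, respectively.

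Intervening lenses do not change this conclusion for the first-arriving signal. An end interval of length $d_j$ has $\ell_j\simeq d_j/\omega$. For $d_1=d_2=1$~pc, the $1/\ell_j$ terms of Eq.~\eqref{eq:bound} contribute at most $7\times10^{-17}(\alpha'/{\rm km}^2)$ to $|X_s|$ at $100$~Hz. Any larger first-order conversion must come from tidal fields within a parsec of the source or the detector.

\section{Discussion and Conclusions}\label{sec:discussion}

We have derived the propagation of GWs in CS-GB gravity without assuming homogeneity or small scalar fields, and we have shown that the resulting law is exact on plane waves. The heterotic kinetic coupling plays two roles. It makes the curvature coupling holomorphic, which is the condition for helicity conservation. It also makes the focusing by the scalars cancel the nonlocal term in Eq.~\eqref{eq:dzeta}, which leads to the distance-independent bound of Eq.~\eqref{eq:bound}. Path dependence of the tensor waveform begins at second order and includes the geometric rotation of Eq.~\eqref{eq:chi}.

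Our results have three limitations. First, on a general background Eq.~\eqref{eq:law} has the usual status of geometric optics: it solves the linearized equations through order $\ve^{-1}$. We make no claim about the initial value problem, which is delicate in CS gravity \cite{Delsate2015}. Second, results beyond first order in $\alpha'$ refer to the action of Eq.~\eqref{eq:action} as written. The full string effective action has further operators, which we have not included. Third, Eq.~\eqref{eq:bound} controls only the first-order amplitude, and only on rays without conjugate points. It does not cover lensed images that have passed through a caustic.

We have also left GW generation aside. The estimates of Sec.~\ref{sec:size} suggest that the strong-field region near the source is where this theory can be tested, and it would be interesting to know how much of the helicity selection rule survives there.

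\appendix

\section{Derivation of the Transport Law}\label{app:transport}

In this appendix we insert Eq.~\eqref{eq:ansatz} into the linearized field equations. Let $\mathcal{T}$ be the six-dimensional space of symmetric tensors with $k^\mu Y_{\mu\nu}=0$. It is spanned by the symmetrized products of $k$, $e_+$ and $e_-$. The coefficient of $e_se_s$ in $Y\in\mathcal{T}$ is $Y_s=\bar e_s^\mu\bar e_s^\nu Y_{\mu\nu}$.

For null $k$, the leading part of the linearized Einstein tensor is
\begin{align}
\mathcal{E}[a]_{\mu\nu}=-k_{(\mu}a_{\nu)\alpha}k^\alpha+\tfrac12k_\mu k_\nu a^\alpha{}_\alpha
+\tfrac12g_{\mu\nu}a_{\alpha\beta}k^\alpha k^\beta .
\end{align}
Its kernel is six-dimensional and is spanned by $e_se_s$ and the gauge tensors $k_{(\mu}\xi_{\nu)}$. Its image is therefore four-dimensional, and consists of all $Y\in\mathcal{T}$ with $Y_\pm=0$.

The third-derivative term of Eq.~\eqref{eq:metric} does not see the pure-trace part of $\delta R_{\mu\nu}$. At leading order it acts on the amplitude $Y$ of $\delta G_{\mu\nu}$ as
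\begin{align}
(KY)_{\mu\nu}=M_{(\mu}{}^\delta Y_{\nu)\delta},\qquad
M_{\mu\delta}=\tfrac i2\epsilon_{\mu\beta\gamma\delta}k^\gamma\nabla^\beta\tf .
\end{align}
By Eq.~\eqref{eq:dual},
\begin{align}
Mk=0,\qquad Me_s=sp\,e_s-\tfrac s2(e_s\cdot\nabla\tf)\,k .
\end{align}
Hence $K$ preserves $\mathcal{T}$ and is triangular in the above basis. Its diagonal entries are $sp$ on $e_se_s$, $sp/2$ on $ke_s$, and zero on $e_+e_-$ and $kk$. For $|p|<1$ the map $1+K$ is thus invertible on $\mathcal{T}$, and $[(1+K)Y]_s=N_sY_s$.

At order $\ve^{-2}$, the scalar equation holds because $k$ is null. The metric equation is $(1+K)\mathcal{E}[a]=0$, so $\mathcal{E}[a]=0$. A gauge transformation, which changes $Z^I$ only at order $\ve$, then gives $a=\sum_sh_se_se_s$. The leading perturbations of the Riemann tensor and its dual are
\begin{align}
r_{\mu\nu\rho\sigma}&=\tfrac12\sum_sh_sB^s_{\mu\nu}B^s_{\rho\sigma},\nonumber\\
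\tilde r_{\mu\nu\rho\sigma}&=\tfrac i2\sum_ssh_sB^s_{\mu\nu}B^s_{\rho\sigma}.\label{eq:r}
\end{align}
Both are traceless and are annihilated by $k$.

Now let $Y$ be the coefficient of $\ve^{-1}e^{i\psi/\ve}$ in $\delta G_{\mu\nu}$. The linearized Bianchi identity at order $\ve^{-2}$ gives $Y\in\mathcal{T}$. Since $a$ is transverse and traceless, only the term $-\frac12\Box\delta g_{\mu\nu}$ survives contraction with $\bar e_s\bar e_s$ at this order. Thus
\begin{align}
Y_s=-\tfrac i2(2D+\Theta)h_s .
\end{align}
The metric equation at order $\ve^{-1}$ is $(1+K)Y+Q=0$, where
\begin{align}
Q_{\mu\nu}={}&\tfrac12r_{\mu\alpha\nu\beta}\nabla^\alpha\nabla^\beta f
-\tfrac12\tilde r_{\mu\alpha\nu\beta}\nabla^\alpha\nabla^\beta\tf\nonumber\\
&-\tfrac12k^\alpha k^\beta Z^I\big(P_{\mu\alpha\nu\beta}\partial_If-\tilde R_{(\mu|\alpha|\nu)\beta}\partial_I\tf\big)\nonumber\\
&-iZ_I\big(k_{(\mu}\nabla_{\nu)}\Phi^I-\tfrac12g_{\mu\nu}D\Phi^I\big).
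\end{align}
Each line lies in $\mathcal{T}$. The correction $b_{\mu\nu}$ enters only by adding $\mathcal{E}[b]$ to $Y$. A solution $b_{\mu\nu}$ therefore exists if and only if $N_sY_s+Q_s=0$ for both $s$.

To evaluate $Q_s$, we use $\bar e_s^\mu B^{s'}_{\mu\alpha}=-\delta_{ss'}k_\alpha$ and $k^\alpha k^\beta\nabla_\alpha\nabla_\beta f=D^2f$. Contracted with $\bar e_s^\mu k^\alpha\bar e_s^\nu k^\beta$, the tensor $P_{\mu\alpha\nu\beta}$ gives $\bar W_s$, and by Eq.~\eqref{eq:dual} the tensor $\tilde R_{\mu\alpha\nu\beta}$ gives $-is\bar W_s$. The solvability condition is then
\begin{align}
iN_s(2D+\Theta)h_s=\tfrac12h_sD^2F_s-\bar W_sZ^I\partial_I\bar F_s .\label{eq:hs}
\end{align}

For the scalars, Eq.~\eqref{eq:r} gives the leading amplitudes $\delta\mathcal{X}_4=4\sum_sh_sW_s$ and $\delta(R\tilde R)=4i\sum_ssh_sW_s$. The variation of the connection in $\Box\Phi^I$ does not contribute at order $\ve^{-1}$, again because $a$ is transverse and traceless. Equation~\eqref{eq:scalar} becomes
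\begin{align}
i(2\mathcal{D}+\Theta)Z^I=-\tfrac12\sum_sh_sW_s\,\partial^IF_s .\label{eq:Z}
\end{align}
Substituting $D^2F_s=2Dq-2iDN_s$ and Eq.~\eqref{eq:norm} into Eqs.~\eqref{eq:hs} and \eqref{eq:Z} yields Eq.~\eqref{eq:law}.

\section{Exactness on Plane Waves}\label{app:exact}

Between caustics, Eq.~\eqref{eq:pp} can be written in Rosen coordinates as
\begin{align}
ds^2=-2du\,dv+g_{ij}(u)dx^idx^j .
\end{align}
Take $\psi=-\kappa v$ with $\kappa>0$, so that $k=\kappa\partial_u$, and choose $e_s$ tangent to the $x^i$ planes. Consider the perturbation
\begin{align}
\delta g&=\big[a_{ij}(u)dx^idx^j+\ve b(u)du^2\big]e^{-i\kappa v/\ve},\nonumber\\
\delta\Phi^I&=Z^I(u)e^{-i\kappa v/\ve},\label{eq:exact}
\end{align}
with $a=\sum_sh_se_se_s$ and $Z^I$ obtained from a solution of Eq.~\eqref{eq:law}. Let $\delta E_{\mu\nu}$ and $\delta E^I$ be the full linearizations of Eqs.~\eqref{eq:metric} and \eqref{eq:scalar}, with couplings $\ve(f,\tf)$. We show that they vanish for a suitable $b(u)$.

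The components $\delta E_{ui}$ and $\delta E_{vi}$ vanish by invariance under translations of $x^i$ and under the rotation $x^i\to-x^i$.

Next, pull back by the map $(u,v,x^i)\mapsto(u,\ve v,\sqrt\ve\,x^i)$. This turns $g+\delta g$ into $\ve$ times its value at $\ve=1$, and $\Phi+\delta\Phi$ into its value at $\ve=1$. Multiplying the metric and the couplings by the same constant $\ve$ leaves Eq.~\eqref{eq:metric} unchanged and divides Eq.~\eqref{eq:scalar} by $\ve$. Apart from the common phase factor, each remaining component is therefore a single power of $\ve$:
\begin{align}
&\delta E_{vv}\propto\ve^{-2},\qquad \delta E_{uu}\propto\ve^{0},\nonumber\\
&\delta E_{uv},\ \delta E_{ij},\ \delta E^I\propto\ve^{-1}.
\end{align}
Every component except $\delta E_{uu}$ is thus given exactly by Appendix~\ref{app:transport}.

The equation at order $\ve^{-2}$ holds, so $\delta E_{vv}=0$. The residual at order $\ve^{-1}$ lies in $\mathcal{T}$, so $\delta E_{uv}=0$. The transport law removes $\delta E^I$ and the traceless part of $\delta E_{ij}$. The function $b$ enters the trace $g^{ij}\delta E_{ij}$ algebraically, with coefficient $\kappa^2/\ve$, and we choose it to cancel that trace.

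Only $\delta E_{uu}$ is left. Since the background is a solution and $\delta E^I=0$, diffeomorphism invariance gives $\nabla^\mu\delta E_{\mu\nu}=0$. This reduces to $\partial_v\delta E_{uu}=0$, and $\kappa\ne0$ implies $\delta E_{uu}=0$. Hence Eq.~\eqref{eq:exact} is an exact linearized solution, in particular at $\ve=1$.

\section{Necessity of the K\"ahler Condition}\label{app:kahler}

Here we assume that $V=0$ and that helicity is conserved, and we construct $J$.

Take any smooth path $\Phi(\lambda)$ in field space, traversed slowly enough that $|p|<1$. By Sec.~\ref{sec:plane}, there is an exact background with this path and with $W_\pm=\eta\,y(\lambda)$, for any real number $\eta$ and any smooth real function $y$. The transfer matrix of Eq.~\eqref{eq:law} is analytic in $\eta$. The coefficient of $\eta^2$ in its element from $U_+$ to $U_-$ is
\begin{align}
\int_{\lambda_1<\lambda_2}y(\lambda_1)y(\lambda_2)\,C(\lambda_1,\lambda_2)\,
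\Xi(\lambda_1,\lambda_2)\,d\lambda_1d\lambda_2,\label{eq:dyson}
\end{align}
where
\begin{align}
\Xi=\cG\big(\partial F_+(\lambda_2),\,\Pi\,\partial F_+(\lambda_1)\big).
\end{align}
Here $\Pi$ is parallel transport along the path. The factor $C$ is a phase divided by $8\sqrt{N_+(\lambda_1)N_-(\lambda_2)}$, so it is continuous and nowhere zero.

By assumption, Eq.~\eqref{eq:dyson} vanishes for every $y$. Apply this to two disjoint bumps of unit integral and to their sum. The cross term must then vanish, and shrinking the bumps gives $\Xi=0$. This holds for every smooth path. It also holds for every piecewise smooth path, since such a path has a smooth reparametrization.

At each point of field space, let $\mathcal{U}$ be the complex span of the vectors obtained by transporting $\partial F_+$ to that point, from any other point and along any path. By construction, $\mathcal{U}$ is preserved by parallel transport and contains $\partial F_+$. Given two spanning vectors, follow the path of the first and then the reversed path of the second. The condition $\Xi=0$ for this combined path shows that the two vectors are orthogonal. Thus $\cG$ vanishes on $\mathcal{U}$.

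It follows that $\mathcal{U}$ and $\bar{\mathcal{U}}$ are orthogonal in the Hermitian inner product. Define $J=-i$ on $\mathcal{U}$, $J=+i$ on $\bar{\mathcal{U}}$, and $J=0$ on the orthogonal complement of their sum. This tensor is real, antisymmetric and covariantly constant, and it satisfies $J^3=-J$. The real and imaginary parts of $J\partial F_+=-i\,\partial F_+$ are the remaining two conditions in Eq.~\eqref{eq:kahler}.

\end{document}
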